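# A Shorter Route to the Parameterized Complexity of Temporal Connected Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligkas, Döring, Eiben, Goldsmith, Skretas and Tennigkeit classified the complexity of finding a largest open or closed temporal connected component under footprint parameters and under the temporal path and walk numbers. We give a shorter, self-contained proof of this classification. One vertex-deletion rule replaces their three algorithms for vertex cover number, and a direct count replaces their VC-dimension argument for temporal walk number. All hardness results come from two encodings and a common completion lemma. Several bounds improve along the way. In particular, both problems are NP-hard at directed vertex cover number three and at undirected feedback vertex number one.

## 1 Introduction

In a temporal graph, edges are available at prescribed times and paths must use them in chronological order. Reachability is then not transitive, so maximal sets of mutually reachable vertices can overlap. These sets are the *temporal connected components* (tccs) of Bhadra and Ferreira [2]. They are *open* if the connecting paths may leave the set, and *closed* otherwise. The problems openTCC and closedTCC ask for a largest one, and both are NP-hard.

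Deligkas et al. [1] determined which of several natural parameters place these problems in XP. Their proof uses VC-dimension for open components, two algorithms that guess temporal spanning trees for closed components, and six separately analysed reductions. **How much of this machinery does the classification need?**

### Overview of Our Results

The classification consists of the eight numbered results of [1]. We prove all of them, with equal or better bounds. The supplementary results of [1] on combined parameters and kernels are not treated here.

We write tw, pw, fvn and vcn for the treewidth, pathwidth, feedback vertex number and vertex cover number of the footprint, and tpn and twn for the temporal path and walk numbers. The graph has $n$ vertices and $M$ temporal edges, and $O^*$ hides a factor polynomial in $n+M$. Unless stated otherwise, results hold for both strict and non-strict reachability.

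We start with hardness at constant footprint parameters.

**Result 1.** *Both problems are NP-hard for planar footprints with $\mathrm{tw}\le2$, $\mathrm{pw}\le3$ and $\mathrm{fvn}\le1$. This holds on simple proper directed graphs and on proper undirected graphs.*

**Result 2.** *Both problems are NP-hard on simple proper directed graphs with $\mathrm{vcn}\le3$.*

The corresponding bounds in [1] are $\mathrm{fvn}=2$ for undirected graphs and $\mathrm{vcn}=4$. Next come the algorithms.

**Result 3.** *On undirected graphs with $\mathrm{vcn}=k$, both problems are solvable in time $O^*(2^kn^q)$, where $q=k$ for non-strict and $q=(k+1)^k$ for strict reachability.*

Since $n\le2M$ once isolated vertices are discarded, this implies Results 3 and 4 of [1]. For non-strict closedTCC it lowers the exponent from $O(k^2)$ to $k+O(1)$.

**Result 4.** *On directed and undirected graphs, openTCC is solvable in time $O^*(n^{2\,\mathrm{twn}})$, and hence in time $O^*(n^{2\,\mathrm{tpn}})$.*

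The last two results limit what can be gained from these parameters.

**Result 5.** *On simple proper graphs, the following hold.*

- *(a) openTCC is W[1]-hard parameterized by tpn, and hence by twn, in the directed and in the undirected case.*
- *(b) Both problems are W[1]-hard parameterized by vcn in the undirected case.*

**Result 6.** *closedTCC is NP-hard on directed and on undirected graphs with $\mathrm{twn}\le\mathrm{tpn}\le5$.*

The bound in [1] is six. Remark 10 recovers the exact parameter values stated there.

### Related Work

The closest work is [1], and we reuse many of its ingredients:

- the encoding of directed cuts by rank comparisons;
- early and late auxiliary edges, and bridges;
- the orthant problem and its encoding by switches and portals;
- the lexicographic comparison of vertices of equal weak-order type;
- transfers between walks.

Appendix A is a condensed form of a proof in [1] and contains no new idea.

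Delegating one vertex's paths to another goes back to Casteigts, Peters and Schoeters [3]. Casteigts, Döring, Molter and Zehavi [4] choose one representative per cover vertex to compute minimum spanners. The subdivision in Lemma 3 is a variant of the semaphore technique [5]. Decompositions into temporal paths and walks were introduced in [6]. The counting in Lemma 7 is in the spirit of doubling arguments for gossiping [7]. See [8] for a survey of temporal parameters.

## 2 Technical Overview

**Deletion in place of certificates.** If $u$ does not reach $v$, one of them lies outside the component $C$ we seek. Suppose we have guessed a small set $K\subseteq C$ such that whatever all of $K$ reaches, all of $C$ reaches. If $K$ reaches $v$, then $u\notin C$, and otherwise $v\notin C$. Repeating this test isolates $C$. It works unchanged for closed components, so no spanners or trees need to be guessed.

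**Counting in place of VC-dimension.** An open tcc is determined by the set of vertices that reach all of it. Along each walk, this set is described by the point where it stops. Only simultaneous edges in undirected strict graphs need an extra argument.

**Encoding first, structure afterwards.** Each reduction first realizes the desired reachability among designated terminals. General operations then remove the orientations or make the optimum closed, without changing that reachability.

## 3 Preliminaries

A *temporal graph* $\mathcal G$ is a directed or undirected graph, its *footprint*, whose edges carry nonempty finite sets of positive integer *labels*. An edge together with one of its labels is a *temporal edge*. The graph is *simple* if each edge has one label, and *proper* if incident temporal edges have different labels. Footprint parameters ignore orientations.

Along a *temporal walk* or *path*, labels increase in the *strict* setting and do not decrease in the *non-strict* setting. Vertex $u$ *reaches* $v$ if there is a temporal path from $u$ to $v$, possibly trivial. Every temporal walk can be shortened to a temporal path with the same ends, and reachability is computable in polynomial time.

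A set $C$ is *connected* if its vertices reach one another, and *closed connected* if they do so in $\mathcal G[C]$. Open and closed tccs are the maximal sets of these two kinds. The number tpn (twn) is the least number of temporal paths (walks) that partition the temporal edges. As in [1], these are strict in the strict setting.

We use the following standard results.

- Max Cut is NP-hard [9].
- Clique is W[1]-hard parameterized by the solution size [10].
- A minimum vertex cover, of size $k$, can be found in time $O^*(2^k)$ [10].
- The maximal cliques of a graph can be listed in polynomial time per clique [11].

## 4 Hardness for Constant Footprint Parameters

All graphs in our reductions have pairwise distinct labels. They are therefore proper, the two notions of reachability agree, and we only need to specify the order of the temporal edges.

### 4.1 The Common Framework

**Definition 1 (gadget).** Split the vertices of a temporal graph into *terminals* and *auxiliary vertices*. A temporal path is *clean* if its internal vertices are auxiliary. The graph is a *gadget* with *hubs* $h,h'$, two possibly equal auxiliary vertices, if:

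1. whenever a terminal reaches another terminal, it does so by a clean path;
2. there are clean paths from $h$ to $h'$, from $h$ to every terminal, and from every terminal to $h'$.

The *value* $\omega$ of the gadget is the largest size of a connected set of terminals.

**Lemma 2 (completion).** *Extend a gadget by new auxiliary vertices and by temporal edges between auxiliary vertices, each either early (before all old edges) or late (after all old edges). Let $A$ be the resulting set of auxiliary vertices. Suppose that every vertex of $A$ reaches $h$ by early edges and is reached from $h'$ by late edges. Then the largest open tcc and the largest closed tcc both have size $|A|+\omega$.*

*Proof.* A path between terminals starts and ends with old edges, so it uses only old edges. Hence no connected set has more than $|A|+\omega$ vertices.

Let $S$ be a connected set of $\omega$ terminals. Inside $A\cup S$, the terminals reach one another by clean paths. Auxiliary vertices reach $h$ early, and from there all of $S$ and $h'$. Terminals also reach $h'$, and the late edges lead from $h'$ to all of $A$. So $A\cup S$ is closed connected. ∎

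**Lemma 3 (subdivision).** *In a directed temporal graph with distinct labels, replace each temporal arc $(u,v)$ of label $t$ by a path $u,w,v$ with labels $2t,2t+1$, where $w$ is a new auxiliary vertex. With or without orientations, the result is simple. It has the same reachability, and the same reachability by clean paths, among the old vertices. If the original graph is simple, both reachability statements remain true in the undirected version when opposite arcs share their vertex $w$.*

*Proof.* Old paths survive in subdivided form. Conversely, a private vertex $w$ can only be crossed from $u$ to $v$, which corresponds to the old arc.

Now let $w$ be shared, and let $t$ be the label of $(u,v)$. A crossing from $u$ to $v$ cannot use both labels of the opposite arc, since they occur in the wrong order. So it enters $w$ at time $2t$ or leaves at time $2t+1$. In either case it spans the interval $[2t,2t+1]$ and can be replaced by the arc $(u,v)$. ∎

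### 4.2 Encoding Directed Cuts

Let $D$ be a loopless digraph on $[N]$ with at least one arc, where parallel arcs are allowed. Let $\operatorname{cut}(D)$ be the largest number of arcs leaving a vertex set. Computing it is NP-hard, as one sees by replacing each edge of a Max Cut instance with two opposite arcs. A set of arcs leaves a common vertex set exactly when none of their heads is also one of their tails. Therefore a gadget with one terminal $x_e$ per arc $e$ has value $\operatorname{cut}(D)$, provided that for all $e\ne f$,

$$x_e\text{ reaches }x_f\iff \operatorname{head}(e)\ne\operatorname{tail}(f).\tag{1}$$

We form two lists, each containing one *entry* and one *exit* for every arc. *List I* contains, for $v=1,\dots,N$, first the exits of the arcs with tail $v$ and then the entries of the arcs with head $v$. *List II* is built in the same way for $v=N,\dots,1$. The entry of $e$ precedes the exit of $f$ in List I exactly when $\operatorname{head}(e)<\operatorname{tail}(f)$, and in List II exactly when $\operatorname{head}(e)>\operatorname{tail}(f)$.

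**Intuition.** Each list is played at one vertex. To stop a path from chaining the two comparisons, it suffices to delay the outcome of the first until the second is over.

**Construction.** The graph $\mathcal B$ has auxiliary vertices $a$, $b$, and one vertex $y_f$ per arc $f$. Its arcs appear in three phases.

1. Follow List I, adding $x_e\to a$ for the entry of $e$ and $a\to y_f$ for the exit of $f$.
2. Follow List II, adding $x_e\to b$ for the entry of $e$ and $b\to x_f$ for the exit of $f$.
3. Add all arcs $y_f\to x_f$.

**Lemma 4.** *$\mathcal B$ is a simple gadget satisfying (1), with either $h=h'=a$ or $h=h'=b$.*

*Proof.* Start at $x_e$. In phase 1 we reach $a$ at the entry of $e$, hence exactly the $y_f$ with $\operatorname{head}(e)<\operatorname{tail}(f)$, and no other terminal. In phase 2 we therefore first reach $b$ at the entry of $e$, hence exactly the $x_f$ with $\operatorname{head}(e)>\operatorname{tail}(f)$. Phase 3 adds those $x_f$ whose $y_f$ was reached. This proves (1), with clean paths.

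Every terminal $x_f$ has arcs to $a$ and $b$, and is reached by the clean paths $a,y_f,x_f$ and $b,x_f$. No arc is repeated. ∎

### 4.3 Directed Graphs with Vertex Cover Three

*Proof of Result 2.* Add an auxiliary vertex $c$ to $\mathcal B$. In phase 3, process the arcs $f$ in the order of their exits in List I, and replace $y_f\to x_f$ by $y_f\to c$ followed by $c\to x_f$. The vertices $y_f$ reached from a given terminal form a final segment of this order. So phase 3 delivers the same terminals as before, along clean paths.

Take $h=h'=b$. For every auxiliary $v\ne b$, add an early arc $v\to b$ and a late arc $b\to v$. The graph is simple and $\{a,b,c\}$ is a vertex cover. By Lemma 2, both optima equal $|A|+\operatorname{cut}(D)$. ∎

### 4.4 Planar Graphs

*Proof of Result 1.* Take $h=h'=a$ and complete $\mathcal B$ as follows.

- *Directed case.* For every auxiliary $v\ne a$, add a new vertex $v'$, an early path $v\to v'\to a$, and a late path $a\to v'\to v$. The graph remains simple.
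- *Undirected case.* Apply Lemma 3, letting opposite arcs share their subdivision vertex. Then join every auxiliary $v\ne a$ to $a$ by one early and one late temporal edge.

By Lemma 2, both optima equal $|A|+\operatorname{cut}(D)$.

Deleting $a$ from the footprint of $\mathcal B$ leaves the paths $b,x_e,y_e$, which meet only in $b$. Both modifications only subdivide these paths and attach leaves. Thus deleting $a$ leaves a tree, and deleting $b$ as well leaves caterpillars, which have pathwidth at most one. Hence $\mathrm{fvn}\le1$, $\mathrm{tw}\le2$ and $\mathrm{pw}\le3$. Graphs of treewidth at most two are planar. ∎

## 5 Vertex Cover, Temporal Path Number, and Temporal Walk Number

### 5.1 One XP Algorithm for Undirected Vertex Cover

In an undirected temporal graph $\mathcal H$, say that $x$ *dominates* $r$ if, for every temporal edge $(rz,t)$, there is a temporal path from $x$ to $z$ with labels at most $t$. Such a path can replace the first edge of any temporal path leaving $r$. Let $q$ be as in Result 3.

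**Lemma 5 (representatives).** *Let $Z$ be a vertex cover of $\mathcal H$ with $|Z|\le k$, and let $X$ be a set of non-isolated vertices outside $Z$. There is a set $R\subseteq X$ with $|R|\le q$ such that every vertex of $X$ dominates a vertex of $R$.*

*Proof.* For a neighbor $z$ of $x\in X$, let $f_x(z)$ be the smallest label of $xz$. We split $X$ into at most $q$ classes, and find in each class a member $r$ dominated by all members.

*Non-strict case.* Assign each $x$ to a neighbor $z$ minimizing $f_x(z)$. In the class of $z$, choose $r$ maximizing $f_r(z)$. Every other member reaches $r$ through $z$ at time $f_r(z)$, and can then use any edge at $r$.

*Strict case.* Classify $x$ by its neighborhood and by the weak order that $f_x$ induces on it. A class is described by a map $Z\to\{0,\dots,k\}$, so there are at most $(k+1)^k$ classes. For a given class, list the common neighbors $z_1,\dots,z_m$ in nondecreasing order. Choose $r$ with lexicographically largest vector $(f_r(z_1),\dots,f_r(z_m))$.

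Consider a member $x$ and a temporal edge $(rz_j,t)$. If $f_x(z_j)\le f_r(z_j)$, the edge $xz_j$ is the required path. Otherwise, the first index $i$ at which the two vectors differ satisfies $i<j$ and $f_x(z_i)<f_r(z_i)$. The vertices $z_i$ and $z_j$ are not tied in the common weak order, because $f_x-f_r$ is negative at one and positive at the other. Hence
$$f_x(z_i)<f_r(z_i)<f_r(z_j)\le t,$$
and $x,z_i,r,z_j$ is the required path. ∎

**The deletion rule.** Given sets $K\subseteq D\subseteq V$, repeat the following step for as long as possible.

> Pick $u,v\in D$ such that $u$ does not reach $v$. If every vertex of $K$ reaches $v$, delete $u$ from $D$. Otherwise delete $v$.

For openTCC, reachability refers to $\mathcal G$. For closedTCC, it refers to the current graph $\mathcal G[D]$, in which deleted vertices reach nothing. The procedure takes polynomial time and ends with a connected, respectively closed connected, set.

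*Proof of Result 3.* Compute a minimum vertex cover $Z$. For every $Y\subseteq Z$ and every $R\subseteq V\setminus Z$ with $|R|\le q$, run the deletion rule with $K=Y\cup R$. Start from $D=V$ for openTCC and from $D=Y\cup(V\setminus Z)$ for closedTCC. Return the largest set found. This takes time $O^*(2^kn^q)$.

Let $C$ be a largest tcc. We may assume $|C|\ge2$. Put $\mathcal H=\mathcal G$ in the open case and $\mathcal H=\mathcal G[C]$ in the closed case. Consider the run with $Y=C\cap Z$ and with $R$ given by Lemma 5 for $X=C\setminus Z$ in $\mathcal H$. Then $K\subseteq C$. We show that $C\subseteq D$ holds throughout, so that the run returns $C$ by maximality.

If $v$ is deleted, then some vertex of $K\subseteq C$ does not reach $v$. Hence $v\notin C$.

Suppose instead that $u$ is deleted and $u\in C$. Then $v\notin C$, because $u$ does not reach $v$. Also $u\notin K$, because all of $K$ reaches $v$. So $u\in X$, and $u$ dominates some $r\in R$.

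Take a path from $r$ to $v$. Its first edge lies in $\mathcal H$: in the closed case, this edge leads to a vertex of $D\cap Z\subseteq C$. Replacing that edge by the path from $u$ given by domination shows that $u$ reaches $v$, a contradiction. ∎

### 5.2 An XP Algorithm for Temporal Walk Number

The open tccs are the maximal cliques of the graph that joins mutually reachable vertices. By [11], it suffices to bound their number. The algorithm needs to know neither twn nor a decomposition into walks.

**Theorem 6.** *If $n\ge3$ and $\mathrm{twn}=k$, there are at most $n^{2k}$ open tccs with more than one vertex.*

*Proof.* For such a tcc $C$, let $U$ be the set of vertices that reach all of $C$. The vertices of $U$ reached by all of $U$ form a connected set containing $C$, and hence equal to $C$. So it suffices to count the possible sets $U$.

Fix a decomposition into walks $W_1,\dots,W_k$. Let $t(v)$ be the smallest label of an edge along which one can leave $v$, if there is such an edge. Let $V_i$ consist of the vertices $v$ for which $W_i$ contains such an edge with label $t(v)$. Order $V_i$ by the first visits of $W_i$. Every vertex of $U$ lies in some $V_i$.

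Let $b_i$ be the first vertex of $V_i$ outside $U$, if one exists. There are at most $(n+1)^k$ possibilities for $(b_1,\dots,b_k)$. Fixing this tuple decides whether $v\in U$ in two situations:

- If, for some $V_i$ containing $v$, the vertex $b_i$ does not exist or $v$ does not come after it, then $v\in U$ exactly when $v\ne b_i$.
- If some $b_j$ reaches every vertex that $v$ reaches, then $v\notin U$.

Call the remaining vertices of $\bigcup_iV_i$ *undecided*. They depend only on the tuple, and Lemma 7 below shows that there are at most $k\ln n$ of them. The number of sets $U$ is thus at most $(n+1)^k\,2^{k\ln n}\le n^{2k}$, using $n\ge 3$. ∎

**Lemma 7.** *There are no undecided vertices if the graph is directed or reachability is non-strict. In all cases there are at most $k\ln n$.*

*Proof.* Suppose $v\in V_i$ is undecided. Then $b_i$ can follow $W_i$ to its first visit of $v$. It arrives by time $t(v)$, and strictly earlier in the directed strict case. In the directed or non-strict case it can therefore continue along every path leaving $v$, a contradiction.

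It remains to treat undirected strict graphs. Let $B_i(\tau)$ be the set of those $b_j$ that reach, with labels at most $\tau$, the vertex occupied by $W_i$ after time $\tau$. These sets grow with $\tau$. Hence
$$\Phi(\tau)=\prod_{i=1}^k\max\{1,|B_i(\tau)|\}$$
is nondecreasing and lies between $1$ and $n^k$.

Let $v$ be undecided, and put $t=t(v)$, $S=\{i:v\in V_i\}$ and $s=|S|$. Each walk $W_i$ with $i\in S$ visits $b_i$ before $v$. So it enters $v$ at time $t$, from some vertex $p_i$, and $b_i\in B_i(t-1)$. The edges $p_iv$ are the only edges at $v$ with label $t$.

No vertex $b_j$ lies in all the sets $B_i(t-1)$ with $i\in S$. Such a vertex would reach every $p_i$ before time $t$ and $v$ at time $t$, and so would reach everything that $v$ reaches. Thus $s\ge2$, and the union $B$ of these sets satisfies
$$|B|\ \ge\ \frac1{s-1}\sum_{i\in S}|B_i(t-1)|\ \ge\ \frac s{s-1}\Big(\prod_{i\in S}|B_i(t-1)|\Big)^{1/s}.$$
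We have $B\subseteq B_i(t)$ for all $i\in S$. So at time $t$, the part of $\Phi$ indexed by $S$ grows by a factor of at least $(s/(s-1))^s>e$.

Undecided vertices with the same $t$ have disjoint sets $S$, since a strict walk enters at most one vertex at a time. Their total number $m$ therefore satisfies $e^m\le n^k$. ∎

This proves Result 4.

**Remark 8.** The transfer argument of [1] assumes that a walk entering $v$ earliest can be continued along every path leaving $v$. This can fail in undirected strict graphs. If two walks enter $v$ from $u$ and $u'$ at time 1, then $v$ reaches $u'$, but $u$ need not. The second part of Lemma 7 covers this case.

### 5.3 W[1]-Hardness

A *constraint* on integer variables $z_1,\dots,z_d$ has the form "$z_i\ge\alpha$ and $z_j\le\beta$" with $i\ne j$. Given a multiset of constraints, let $\mathrm{opt}$ be the largest number that can hold simultaneously. Deciding whether $\mathrm{opt}\ge\ell$ is W[1]-hard parameterized by $d$ (Appendix A). Constraints hold simultaneously exactly when none of their lower bounds exceeds one of their upper bounds on the same variable.

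**Intuition.** We encode the constraints in $2d$ lists of vertices. Turning the lists into paths bounds tpn, and turning them into stars bounds vcn.

**Construction.** Create a terminal for each constraint. The auxiliary vertices are a hub $h$, a *switch* $s_{i,\gamma}$ for each $i$ and each occurring bound $\gamma$, and a *portal* $p_{ij}$ for all $i\ne j$.

- The list $L_i$ starts with $h$. For each $\gamma$ in increasing order, it continues with the terminals having lower bound $z_i\ge\gamma$, followed by $s_{i,\gamma}$. It ends with all portals $p_{ij}$.
- The list $U_j$ starts with all portals $p_{ij}$. For each $\gamma$ in increasing order, it continues with $s_{j,\gamma}$, followed by the terminals having upper bound $z_j\le\gamma$. It ends with $h$.

Let $\mathcal P$ consist of directed temporal paths along $L_1,\dots,L_d,U_1,\dots,U_d$, one after another in time.

**Lemma 9.** *Let $x\ne y$ be terminals, where $x$ has lower bound $z_i\ge\alpha$ and $y$ has upper bound $z_j\le\beta$. Then $x$ reaches $y$ in $\mathcal P$ if and only if $i\ne j$ or $\alpha\le\beta$. Consequently, the largest connected set of terminals has size $\mathrm{opt}$.*

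*Proof.* If $i\ne j$, change from $L_i$ to $U_j$ at $p_{ij}$. If $i=j$ and $\alpha\le\beta$, change at $s_{i,\alpha}$.

Conversely, let $i=j$. The $L$-lists share only their first vertex, and the $U$-lists only their last. So a path from $x$ to $y$ is a piece of $L_i$ followed by a piece of one $U$-list, where either piece may be trivial. No terminal or portal lies on both $L_i$ and $U_i$. Since $y\in U_i$, the path must change from $L_i$ to $U_i$, and it must do so at a switch $s_{i,\gamma}$. This gives $\alpha\le\gamma\le\beta$. ∎

*Proof of Result 5(a).* Let $m$ be the number of auxiliary vertices of $\mathcal P$. It does not depend on the multiplicities of the constraints. Repeat every constraint $m+2$ times, build $\mathcal P$, and apply Lemma 3, with or without orientations. The result is simple and has $\mathrm{tpn}\le2d$.

Of any two subdivision vertices, one has both its labels after those of the other and cannot reach it. So a connected set contains at most one subdivision vertex. The largest open tcc therefore has between $(m+2)\,\mathrm{opt}$ and $(m+2)\,\mathrm{opt}+m+1$ vertices. We use the threshold $(m+2)\ell$. ∎

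*Proof of Result 5(b).* Replace the path along each list by an undirected star. Its new auxiliary center is joined to the members of the list in list order. Passing through the center leads from a member to exactly the later members, so Lemma 9 still holds.

The paths in its proof are now clean, and so are the two-edge paths from $h$ to each terminal and from each terminal to $h$. We thus have a simple gadget of value $\mathrm{opt}$ with $h'=h$.

Add four auxiliary vertices with the edge-disjoint paths $g_1g_2g_3g_4$ and $g_2g_4g_1g_3$. Extend the first path to a tree by joining all old auxiliary vertices to $g_1$. Extend the second by joining them to $g_2$. Give the first tree early labels increasing towards $h$, and the second tree late labels increasing away from $h$.

The graph is simple, and the centers together with $g_1,\dots,g_4$ form a vertex cover of size $2d+4$. By Lemma 2, both optima equal $|A|+\mathrm{opt}$. ∎

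### 5.4 closedTCC with Five Temporal Paths

**Intuition.** We realize the two lists of Section 4.2 by paths. The completed gadget then has five phases, each made of disjoint paths. These can be strung together by bridges that no closed component can cross.

*Proof of Result 6.* Replace every arc of $D$ by three parallel copies, and form Lists I and II. Make every element of either list an auxiliary vertex, and add three phases of directed temporal paths.

1. For each arc $e$ in turn, a path from $x_e$ to its entry in List I and then to its entry in List II.
2. A path along List I, followed by a path along List II.
3. For each arc $f$ in turn, a path from its exit in List II to its exit in List I and then to $x_f$.

Starting at $x_e$, we reach its two entries, then all later list elements, and then exactly those $x_f$ for which an exit was reached. So (1) holds, with clean paths. Taking $h$ and $h'$ to be the first and last elements of List I gives a gadget of value $3\operatorname{cut}(D)$. For the undirected case, apply Lemma 3.

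Add an early path through all auxiliary vertices ending at $h$, and a late path through all of them starting at $h'$. By Lemma 2, the largest closed tcc has size $|A|+3\operatorname{cut}(D)$.

There are now five phases, each consisting of vertex-disjoint paths that follow one another in time. Within each phase, join the end of each path to the start of the next by a *bridge*. This is a path with three new internal vertices and four consecutive labels, inserted between the labels of the two paths. Each phase becomes a single temporal path, so $\mathrm{tpn}\le5$.

Of any two nonadjacent new vertices, one has all its labels after those of the other and cannot reach it. A closed connected set therefore contains at most two new vertices. No path inside it can cross a bridge, so its old vertices were already closed connected.

The bridges thus increase the optimum by at most two. It is at least $|A|+3\ell$ if and only if $\operatorname{cut}(D)\ge\ell$. ∎

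**Remark 10 (exact parameter values).** Adding a disjoint piece of constant size does not affect large instances. This yields the equalities stated in [1].

- The footprints in Result 1 contain a cycle, so $\mathrm{tw}=2$ and $\mathrm{fvn}=1$. Adding a tree of pathwidth three gives $\mathrm{pw}=3$, and adding a triangle gives $\mathrm{fvn}=2$.
- In Result 2, we have $\mathrm{vcn}=3$ once $D$ has three arcs. Adding a disjoint arc gives $\mathrm{vcn}=4$.
- In Result 6, add a twelve-edge star before inserting the bridges. Split it into six two-edge paths, one for each phase and one forming a sixth phase. The degree of its center forces $\mathrm{tpn}=6$.

## 6 Conclusion and Outlook

The algorithmic side of the classification rests on one fact: under either parameter, a few vertices control what a component can reach. The hardness side needs only comparisons along ordered lists.

Results 1 and 2 settle two cases left open in [1], namely undirected feedback vertex number one and directed vertex cover number three. Our arguments do not decide pathwidth two or directed vertex cover number two. Nor do they determine the least temporal path number at which closedTCC becomes NP-hard.

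## Appendix A: W[1]-Hardness of the Constraint Problem

The problem of Section 5.3 is called Mixed 2-Sided Orthant Depth in [1], and the following reduction is theirs.

**Theorem 11.** *Deciding whether $\mathrm{opt}\ge\ell$ is W[1]-hard parameterized by $d$.*

*Proof.* Let $(H,k)$ be a Clique instance with vertex set $[N]$, at least one edge, and $k\ge2$. Use $2k$ variables $\xi_i,\eta_i$ for $i\in[k]$. An assignment is *valid* if $\xi_i=-\eta_i\in[N]$ for every $i$. Put $g=2|E(H)|\binom k2$ and $\mu=4g$.

*Choice constraints.* For all $i\in[k]$ and $\alpha\in[N]$, take $\mu$ copies of each of
$$(\xi_i\ge\alpha,\ \eta_i\le-\alpha)\qquad\text{and}\qquad(\eta_i\ge-\alpha,\ \xi_i\le\alpha).$$
Both hold only if $\xi_i=-\eta_i=\alpha$. So for fixed $i$, exactly $N+1$ of the $2N$ distinct constraints hold if $\xi_i=-\eta_i\in[N]$, and at most $N$ hold otherwise.

*Edge constraints.* On valid assignments, any inequality on $\xi_i$ can be written as a lower bound and also as an upper bound, by passing to $\eta_i$ where necessary. For all $i<j$ and every ordered pair $(\alpha,\beta)$ of adjacent vertices, we can therefore add four constraints expressing
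$$(\xi_i\le\alpha,\ \xi_j\ge\beta),\quad(\xi_i\ge\alpha,\ \xi_j\le\beta),\quad(\xi_i<\alpha,\ \xi_j<\beta),\quad(\xi_i>\alpha,\ \xi_j>\beta).$$
There are $g$ such quadruples. A valid assignment satisfies two constraints of a quadruple if $(\xi_i,\xi_j)=(\alpha,\beta)$, and exactly one otherwise.

An invalid assignment satisfies at most $\mu k(N+1)-\mu+4g=\mu k(N+1)$ constraints. A valid assignment satisfies $\mu k(N+1)+g$ constraints, plus one for every pair $i<j$ with $\xi_i\xi_j\in E(H)$. Hence $\mathrm{opt}\ge\mu k(N+1)+g+\binom k2$ if and only if $H$ has a clique of size $k$. The construction has polynomial size and $d=2k$. ∎
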